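# Critical Exponents for the SC-Model in All Sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical exponents of the one-dimensional SC-model for arbitrary densities of its two components and every coupling $s>-1$, $s\neq0$. The Bethe-Ansatz kernels factorize, and the kernel of the bound case is the inverse of that of the unbound case at the dual coupling $1+s\to1/(1+s)$. From this we show that the polarized ground state for $s>0$ consists of two Fermi seas, and that an infinite family of exponents is strictly monotone in one Fermi point. We find the exact ranges of density, pair and field exponents over the whole phase diagram. For fermions with $s>0$, finite-momentum pairing can dominate only in a bounded region of densities. In the zero sector we prove that the dressed charge is monotone in the density, and we correct the published bound-case exponents by a factor of four.

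## I. Introduction

The SC-model describes particles on a line with a label $\sigma=\pm1$, which we call spin. Its Hamiltonian is
$$H=-\frac12\sum_j\frac{\partial^2}{\partial x_j^2}+s(s+1)\sum_{j<k}\left[\frac{1+\sigma_j\sigma_k}{2\sinh^2(x_j-x_k)}-\frac{1-\sigma_j\sigma_k}{2\cosh^2(x_j-x_k)}\right].\tag{1}$$
Unlike particles form pairs for $s>0$, the *bound case*, but not for $-1<s<0$, the *unbound case*. We put $\lambda=1+s$ and denote the densities by $d_\uparrow\ge d_\downarrow$. The model goes back to Calogero, Ragnisco and Marchioro [1]. Sutherland solved its one-component version [2], and Sutherland and Römer solved the full model by the asymptotic Bethe Ansatz [3].

Römer and Sutherland then applied conformal field theory to the zero sector $d_\uparrow=d_\downarrow$ [4]. They expressed the exponents through one dressed charge and presented its dependence on density in plots. For $s<0$ they also gave integral equations valid at nonzero magnetization, which they evaluated at zero magnetization. Their later papers treat transport and the Luttinger relation [5]. Polarized exponents have been studied for the attractive $\delta$-function gas [6,7], but we know of no such study for the SC-model, and of no proved bounds on its exponents.

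Here we treat all sectors. Equation (21) gives the exponents, and three of them are singled out:

- $\theta$ governs the density oscillation of wave number $2\pi(d_\uparrow+d_\downarrow)$.
- $\eta_P$ governs the non-oscillating part of the up-down pair correlator of bosons.
- $\eta_\psi$ governs that of the Bose field correlator, for the minority spin if $s<0$ and the majority spin if $s>0$.

As the densities run over $0<d_\downarrow<d_\uparrow$, these exponents fill exactly the following open intervals.

| | $-1<s<0$ | $s>0$ |
|---|---|---|
| $\theta$ | $(2,\ 4/\lambda)$ | $(4/\lambda,\ 10)$ |
| $\eta_P$ | $(\lambda,\ 5/2)$ | $(1/2,\ \lambda)$ |
| $\eta_\psi$ | $(\lambda/2,\ 1)$ | $\big(1/2,\ \lambda/4+\max\{1/2,\lambda/4\}\big)$ |

We work from the same premises as Ref. [4]. These are the asymptotic Bethe Ansatz, with real roots in the ground state for $s<0$, and the conformal relation between finite-size energies and exponents [8,9]. We do not derive these premises from (1). All further statements are proved from the integral equations, without numerics or expansions.

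The paper proceeds as follows. Section II factorizes the kernels and determines the ground state. Section III gives the exponents and their monotonicity. Sections IV and V treat the unbound and bound cases, and section VI returns to the zero sector.

## II. The Bethe-Ansatz Solution in All Sectors

### A. factorized kernels

We identify a convolution kernel $f(k)$ with its transform $\int f(k)e^{ikt}dk$. Products then stand for convolutions, and we call the value at $t=0$ the *weight*. Define
$$g=\frac{1-e^{-2\lambda|t|}}{1-e^{-2|t|}},\qquad y=e^{-|st|},\qquad [c]=\frac{\Gamma((c+ik)/2)}{\Gamma((c-ik)/2)}.$$

The amplitudes $e^{-i\theta_{mm'}(k)}$ of Ref. [3] are, up to signs, ratios of such brackets. Two particles scatter with amplitude $S=[2]/[2\lambda]$. For $s<0$, the particle–spin-wave amplitude is $[2+s]/[-s]$, and that of two spin waves is $[-2s]/[2\lambda]$.

For $s>0$, a pair of type $m$ has energy $k^2-\kappa^2$, where $\kappa=s-\nu>0$ and $\nu=m-1$. A particle scatters from it with amplitude $S(k+i\kappa)S(k-i\kappa)[\kappa]/[2-\kappa]$. For a pair of type 1, one multiplies the values of this amplitude at $k\pm is$. Now $[c](k+i\kappa)\,[c](k-i\kappa)=[c+\kappa][c-\kappa]$, and $[c]=\pm[2-c]$ for integer $c$. The two amplitudes are therefore
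$$\frac{[\kappa][2+\kappa]}{[2\lambda+\kappa][2\lambda-\kappa]}\qquad\text{and}\qquad\frac{[2-\nu][2s-\nu]}{[2\lambda+\nu][2\lambda+2s-\nu]},\tag{2}$$
where we replace $[2-\nu]$ by $[\nu]$ if $\nu\ge1$. Spin waves do not scatter from pairs.

By the integral representation of the digamma function, a ratio $[c]/[c']$ with $c,c'>0$ contributes
$$\frac{e^{-c|t|}-e^{-c'|t|}}{1-e^{-2|t|}}$$
to the kernel $\theta'_{mm'}/2\pi$.

We consider states with two Fermi seas $I_b=[-B_b,B_b]$, $b=1,2$. For $s<0$, sea 1 holds the particles and sea 2 the spin waves. For $s>0$, sea 1 holds pairs of type 1 and sea 2 holds unpaired up spins. Let $q_{\sigma b}$ be the number of spin-$\sigma$ particles carried by a root in sea $b$. The matrix $A_{bc}=\delta_{bc}+\theta'_{bc}/2\pi$ and these charges are
$$A=g\begin{pmatrix}1&-y\\-y&1+y^2\end{pmatrix},\quad q_\uparrow=(1,-1),\quad q_\downarrow=(0,1)\qquad(s<0),\tag{3}$$
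$$A=g\begin{pmatrix}1+y^2&y\\y&1\end{pmatrix},\quad q_\uparrow=(1,1),\quad q_\downarrow=(1,0)\qquad(s>0).\tag{4}$$
Thus $A$ is the kernel $g$ of the one-component $\sinh^{-2}$ gas times the kernel matrix of the $\delta$-function Fermi gas.

Let $\chi$ be the diagonal matrix of the indicator functions of $I_1,I_2$, and let $\bar\chi=1-\chi$. The *dressing* of a source $j$ is the solution $\phi$ of
$$\bar\chi\phi+A\chi\phi=j.\tag{5}$$
We write $\xi_\sigma$ for the dressing of $q_\sigma$, and $\xi_N=\xi_\uparrow+\xi_\downarrow$. The root densities are $\rho=\xi_N/2\pi$, and $d_\sigma=\sum_bq_{\sigma b}\int_{I_b}\rho_b$.

### B. duality and positivity

The matrices multiplying $g$ in (3) and (4) are inverse to each other. Also, $g$ goes into $1/g$ under $\lambda\to1/\lambda$, $t\to\lambda t$. For $s>0$ we therefore have
$$A_s(t)^{-1}=A_{-s/\lambda}(\lambda t).\tag{6}$$
Equation (5) is equivalent to $\chi\phi+A^{-1}\bar\chi\phi=A^{-1}j$. Hence the bound case is an unbound problem on the *complements* of the seas. This extends the familiar $\lambda\to1/\lambda$ particle-hole duality of the $1/r^2$ gas [10].

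Up to a dilation of $k$, both cases are now instances of one reference problem,
$$\phi=j+K\chi_X\phi,\qquad K=1-A_{-a},\qquad 0<a<1,\tag{7}$$
where $\chi_X$ indicates two sets $X_1,X_2$. For $s<0$ we have $a=-s$ and $X_b=I_b$. For $s>0$ we have $a=s/\lambda$ and $X_b=\mathbb R\setminus I_b$, and the source is $A^{-1}j$. With $\ell=1-a$,
$$K_{11}=e^{-\ell|t|}\frac{\sinh at}{\sinh t},\qquad K_{12}=K_{21}=f=\frac{\sinh\ell t}{\sinh t},\qquad K_{22}=\frac{\sinh(2a-1)t}{\sinh t}.$$

Call a kernel *bell-shaped* if it is even, positive, integrable and strictly decreasing in $|k|$. This property is preserved by convolution. It holds for $e^{-\beta|t|}$. It also holds for $\sinh\beta t/\sinh\gamma t$ with $0<\beta<\gamma$, whose kernel is
$$\frac{\sin(\pi\beta/\gamma)}{2\gamma\,[\cosh(\pi k/\gamma)+\cos(\pi\beta/\gamma)]}.$$
So for $a\ge1/2$ every entry of $K$ is bell-shaped or zero.

For $a<1/2$ we pass to holes in the second equation, a device used for the Heisenberg-Ising chain in Refs. [11,12]. Dividing that equation by $1-K_{22}=2f\cosh at$ gives
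$$\phi_2=(1-K_{22})^{-1}j_2+r\chi_{X_1}\phi_1+W(1-\chi_{X_2})\phi_2,\tag{8}$$
$$r=\frac1{2\cosh at},\qquad W=r\,\frac{\sinh(1-2a)t}{\sinh\ell t}.$$
Both $r$ and $W$ are bell-shaped.

In either case (7) now reads $\phi=\tilde\jmath+\mathcal M\phi$ with a positive operator $\mathcal M$. The matrix of weights of its kernels is
$$\begin{pmatrix}a&\ell\\\ell&2a-1\end{pmatrix}\quad(a\ge\tfrac12),\qquad\begin{pmatrix}a&\ell\\\frac12&\frac{1-2a}{2\ell}\end{pmatrix}\quad(a<\tfrac12).$$
Each matrix is irreducible, with one row sum equal to 1 and the other smaller. Its spectral radius is therefore below 1, and $\sum_n\mathcal M^n$ converges in the supremum norm, uniformly in the sets. This has three consequences.

(i) A bounded source has a unique bounded solution. For a constant source, the solution is bounded uniformly in the sets. By dominated convergence it depends continuously on them, locally uniformly in $k$, under almost everywhere convergence of their indicators.

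(ii) Call $j$ *admissible* if $j_1\ge0$ and $j_2=c+f\omega$, with a constant $c\ge0$ and a positive measure $\omega$. Then $\tilde\jmath\ge0$, so $\phi\ge\tilde\jmath$. If both sets have positive measure, and $j_1>0$ or $j_2\ne0$, both components of $\phi$ are strictly positive.

(iii) Let the sets be symmetric and of positive measure, and let $j=(ck,0)$ with $c>0$. Let $\phi$ be an odd solution, of at most linear growth and bounded below for $k>0$. Then $\phi>0$ for $k>0$.

To see (iii), fold the equation onto the half-line, cutting integrals off symmetrically at infinity. Each kernel $u(k-k')$ becomes $u(k-k')-u(k+k')$, which lies between $0$ and $u(k-k')$. The negative part of $\phi$ is bounded and obeys $\phi^-\le\mathcal M\phi^-$, so it vanishes. Strict positivity then follows from the equation.

### C. signs of the dressed charges

Let $*$ denote the spin $\downarrow$ for $s<0$ and the spin $\uparrow$ for $s>0$. Let $\circ$ denote the other spin. In the reference problem, $\xi_*$ has source $c(0,1)$ and $\xi_\circ$ has source $c(1,-1)$. Here $c=1$ for $s<0$ and $c=1/\lambda$ for $s>0$. For $0<B_1,B_2<\infty$ and all $k$, we claim that
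$$0<\xi_{*1}<\xi_{\circ1}<c/\ell,\qquad-\xi_{*2}<\xi_{\circ2}<0.\tag{9}$$

The sources of $\xi_*$ and $\xi_N$ are admissible, so both are positive. The difference $(c/\ell,0)-\xi_\circ$ has the admissible source $K(1-\chi_X)(c/\ell,0)$, so it is positive too.

It remains to show that $\xi_{*1}<\xi_{\circ1}$. Let $u$ solve (7) with source $(0,c)$ and with $X_1$ empty. Then $u_2>0$, and
$$u_1=f\chi_{X_2}u_2=\frac c2-r(1-\chi_{X_2})u_2<\frac c2.\tag{10}$$
The function $\xi_\circ-\xi_*+(0,2u_2)$ has the admissible source $(c-2u_1,0)$. Its first component is thus positive, which completes the proof of (9).

The dressed charge matrix is
$$Z_{\sigma b}=\xi_{\sigma b}(B_b).\tag{11}$$
Its row $*$ has signs $(+,+)$ and its row $\circ$ has signs $(+,-)$. Hence $Z$ is invertible.

### D. variation of the Fermi points

We next differentiate with respect to the limits of integration, as has been done for scalar equations in Ref. [13]. Let $R(k,k')$ be the dressing of the kernel $(1-A)(k-k')$. It satisfies $R_{bc}(k,k')=R_{cb}(k',k)=R_{bc}(-k,-k')$.

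Let $\xi$ be the dressing of a constant vector $q$, and put $z_b=\xi_b(B_b)$. Differentiating (5) gives
$$\frac{\partial\xi_b(k)}{\partial B_c}=[R_{bc}(k,B_c)+R_{bc}(k,-B_c)]z_c,\qquad\xi_b'(k)=\sum_c[R_{bc}(k,-B_c)-R_{bc}(k,B_c)]z_c.$$
Put $T=R_{11}(B_1,-B_1)$, $U=R_{12}(B_1,-B_2)$ and $F=R_{12}(B_1,B_2)$. With a dot for $\partial/\partial B_1$, we get
$$\dot z_1=2Tz_1+(U-F)z_2,\qquad\dot z_2=(U+F)z_1.\tag{12}$$

In the reference problem, the first column of $R$ has as its source the first column of $K$ if $s<0$, and minus that column if $s>0$. That column is admissible. So by (ii),
$$T,\ U\ \text{and}\ F\ \text{all have the sign of}\ -s.\tag{13}$$

For a second constant vector $\tilde q$ with dressing $\tilde\xi$, put $Q(q,\tilde q)=\sum_bq_b\int_{I_b}\tilde\xi_b$. This form is symmetric, and the first derivative formula above gives
$$\partial Q/\partial B_b=2z_b\tilde z_b.\tag{14}$$
In particular $\partial d_\sigma/\partial B_b=2\rho_b(B_b)Z_{\sigma b}$, which is a nonsingular matrix.

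We now show that $(B_1,B_2)\mapsto(d_\uparrow,d_\downarrow)$ is a diffeomorphism from the open quadrant onto the wedge $0<d_\downarrow<d_\uparrow$. Both are simply connected, so it suffices to show that the map takes values in the wedge and is proper.

For $s<0$,
$$d_\uparrow+d_\downarrow=\int_{I_1}\rho_1,\qquad d_\downarrow=\int_{I_2}\rho_2,\qquad d_\uparrow-d_\downarrow=\frac1{2\pi}\int_{I_1}(\xi_{\uparrow1}-\xi_{\downarrow1}),$$
and all three are positive by (9). The first lies between two positive multiples of $B_1$. The second tends to zero with $B_2$. By (10), the third tends to zero as $B_2\to\infty$ with $B_1$ bounded.

For $s>0$, we have $d_\downarrow=\int_{I_1}\rho_1$ and $d_\uparrow-d_\downarrow=\int_{I_2}\rho_2$. Both root densities are positive and uniformly bounded. Moreover $\rho_1\ge1/2\pi\lambda$, and $\rho_2$ is bounded away from zero when $B_1$ is bounded. The map is thus proper in both cases.

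### E. the ground state

The bare energies are $e=(k^2/2,0)$ for $s<0$ and $e=(k^2-s^2,k^2/2)$ for $s>0$. Let $\epsilon$ be the dressing of $e-\mu_\uparrow q_\uparrow-\mu_\downarrow q_\downarrow$. Since $Z$ is invertible, the conditions $\epsilon_b(B_b)=0$ fix both chemical potentials.

The derivative $\epsilon'$ is then the dressing of $e'$. Its source in the reference problem is a positive multiple of $(k,0)$. By (iii), each $\epsilon_b$ increases strictly with $|k|$, so it is negative inside $I_b$ and positive outside. The velocities $v_b=\epsilon_b'(B_b)/2\pi\rho_b(B_b)$ are positive.

For $s>0$ we must still exclude spin waves and the higher pairs $m\ge2$. Put $h=(\mu_\uparrow-\mu_\downarrow)/2$ and $\Lambda=-\epsilon_2(0)=\max|\chi_2\epsilon_2|$. Multiply the first equation for $\epsilon$ by $1/(2\cosh st)$ and subtract it from the second. This gives
$$\epsilon_2=-h+\frac1{2\cosh st}\,\bar\chi_1\epsilon_1+\Big(1-\frac g{1+y^2}\Big)\chi_2\epsilon_2.\tag{15}$$
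By (6), the last kernel is $-K_{22}/(1-K_{22})$, up to the dilation. For $s\ge1$ it is nonpositive, by the geometric series, so $h>\Lambda$. For $s<1$ it equals $W$, with weight $(1-s)/2$, so $h>\lambda\Lambda/2$. In both cases
$$2h>\Lambda>0.\tag{16}$$

A spin wave costs the bare energy $2h$ and scatters only from sea 2. The spin-wave rapidities form a self-conjugate set, so only the real part of each kernel matters. For a rapidity with imaginary part $w$, this is the mean of the two kernels
$$\frac{\sin\pi\gamma}{2(\cosh\pi k-\cos\pi\gamma)},\qquad\gamma=s\pm w.$$
Each has absolute integral at most 1. The dressed energy of any spin wave is therefore at least $2h-\Lambda>0$.

For a pair of type $m\ge2$, the kernels that follow from (2) satisfy
$$(A_{m1},A_{m2})=(\alpha,\beta)A,\qquad\alpha=\frac{\sinh(\lambda-\nu)t}{\sinh\lambda t},\qquad\beta=\frac{\sinh(\nu+1)t+\sinh(\nu-1)t}{\sinh\lambda t},\tag{17}$$
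as one checks by multiplying out. Since $1\le\nu<s$, both $\alpha$ and $\beta$ are positive kernels.

The dressed energy of this pair is $\epsilon_m=k^2-\kappa^2-\mu_\uparrow-\mu_\downarrow-\sum_bA_{mb}\chi_b\epsilon_b$. We insert (17) and use (5). The kernel $\sinh bt/\sinh\lambda t$ has weight $b/\lambda$ and second moment $b(\lambda^2-b^2)/3\lambda$. With these values all polynomial terms cancel except the one containing $h$:
$$\epsilon_m=\frac{2(m-1)}{\lambda}\,h+\alpha\bar\chi_1\epsilon_1+\beta\bar\chi_2\epsilon_2>0.\tag{18}$$

Finally, take any Bethe state, with root densities $\rho_j\ge0$ of all types and hole densities $\rho_b^h\ge0$. Its equations for $b=1,2$ read $\rho_b^h+\sum_jA_{bj}\rho_j=(q_{\uparrow b}+q_{\downarrow b})/2\pi$. Expressing the bare energies through the dressed ones gives
$$\frac{E-\sum_\sigma\mu_\sigma N_\sigma}L=\text{const}+\sum_j\int\max(\epsilon_j,0)\,\rho_j+\sum_b\int_{I_b}|\epsilon_b|\,\rho_b^h.\tag{19}$$
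Both sums are nonnegative, and they vanish only for the two filled seas. That state is therefore the ground state in every polarized sector of the bound case, and all other excitations have a gap.

## III. Conformal Approach for Correlation Functions

### A. conformal weights

Consider an excitation that changes the particle numbers by $\mathbf n=(n_\uparrow,n_\downarrow)$ and carries the currents $\mathbf D=(D_\uparrow,D_\downarrow)$. Put
$$z=Z^T\mathbf D,\qquad w=Z^{-1}\mathbf n.$$
For Bethe equations with a symmetric kernel and two seas, the finite-size energy of a primary state is [8,9]
$$\Delta E=\frac{2\pi}L\sum_bv_b(\Delta_b^++\Delta_b^-),\qquad2\Delta_b^\pm=\big(z_b\pm\tfrac12w_b\big)^2.$$
At Euclidean time $\tau$, the corresponding term of a correlator is proportional to
$$e^{-2\pi i(D_\uparrow d_\uparrow+D_\downarrow d_\downarrow)x}\prod_b(x-iv_b\tau)^{-2\Delta_b^+}(x+iv_b\tau)^{-2\Delta_b^-}.\tag{20}$$
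At equal times it decays as $|x|^{-\eta}$, with
$$\eta(\mathbf n,\mathbf D)=\tfrac12|Z^{-1}\mathbf n|^2+2|Z^T\mathbf D|^2.\tag{21}$$
The method leaves the amplitudes undetermined.

The vector $\mathbf n$ is $(1,0)$ or $(0,1)$ for the fields, $(1,1)$ for the pair, and $(1,-1)$ for the transverse spin. It vanishes for the density and the longitudinal spin, whose correlators also contain non-oscillating $x^{-2}$ terms.

For bosons the $D_\sigma$ are integers. Like particles never cross, so fermions of spin $\sigma$ are equivalent to bosons with a boundary twist $\pi(N_\sigma-1)$. For fermions, therefore, $D_\sigma=n_\sigma/2\pmod1$. For $s<0$ these are the selection rules of Ref. [4].

With $\mathbf e_*$ the unit vector of spin $*$, the exponents of section I are
$$\theta=\eta(0,(1,1)),\qquad\eta_P=\eta((1,1),0),\qquad\eta_\psi=\eta(\mathbf e_*,0).$$

### B. monotonicity

The product $z\cdot w=\mathbf D\cdot\mathbf n$ does not depend on $B_1$. Hence (12) implies
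$$\dot w_1=-2Tw_1-(U+F)w_2,\qquad\dot w_2=(F-U)w_1.\tag{22}$$
The term $F$ drops out of the norms:
$$\partial_{B_1}|z|^2=4z_1(Tz_1+Uz_2),\qquad\partial_{B_1}|w|^2=-4w_1(Tw_1+Uw_2).\tag{23}$$

Let $\mathbf u\neq0$ satisfy $u_*\ge u_\circ\ge0$, so that it is a nonnegative combination of $\mathbf e_*$ and $(1,1)$. By (9), both components of $Z^T\mathbf u$ are positive.

The same is true of $Z^{-1}\mathbf u$. Indeed, $Z^{-1}\mathbf e_*$ is orthogonal to row $\circ$ of $Z$, and $Z^{-1}(1,1)$ is orthogonal to the difference of rows $\circ$ and $*$. Both of these vectors have signs $(+,-)$, so the two components of each $w$ have equal signs. The scalar product of $w$ with the positive row $*$ is 1, so both are positive.

Equations (13) and (23) now give our central result.

*For every such $\mathbf u$ and every fixed $B_2>0$, the exponents $\eta(0,\mathbf u)$ and $\eta(\mathbf u,0)$ are strictly monotone in $B_1$. For $s<0$ the first increases and the second decreases. For $s>0$ the directions are reversed.*

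These exponents thus lie strictly between their values at $B_1=0$ and $B_1=\infty$, which we now compute.

### C. scalar dressed charges and boundary values

For a scalar kernel $G$, let $\zeta(B)$ be the value at $k=B$ of the dressing of 1 on $[-B,B]$. The scalar forms of (12) and (14) are $\zeta'=2T\zeta$ and $Q'=2\zeta^2$, with $\zeta(0)=1$.

If $1-G$ is a positive kernel of weight below 1, then $T>0$. If $1-1/G$ is such a kernel, then passing to the complement gives $T<0$. In both cases $\zeta$ is strictly monotone and bounded. Far from the ends of the interval the dressing tends to $1/G(0)$, so $Q/2B\to1/G(0)$. Hence $\zeta^2\to1/G(0)$.

We need three kernels:
$$\begin{array}{lll}G=g:&\zeta_0^2\ \text{runs from}\ 1\ \text{to}\ 1/\lambda,\\ G=g(1+y^2):&\zeta_+^2\ \text{runs from}\ 1\ \text{to}\ 1/2\lambda,\\ G=g/(1+y^2):&\zeta_-^2\ \text{runs from}\ 1\ \text{to}\ 2/\lambda.\end{array}\tag{24}$$
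For $s<0$ they equal $1-K_{11}$, $1-K_{22}$ and $1-K_{11}-fr$. The argument above applies to each, using $W$ for the second when $a<1/2$. For $s>0$, their inverses are these same three kernels, by (6). So each function in (24) is strictly monotone, except that it is constant when its two limits agree.

Now let $B_1\to\infty$ at fixed $B_2\ge0$. By (i), the second column of $Z$ tends to its value for $I_1=\mathbb R$. There we eliminate sea 1 by Fourier transformation. This leaves a scalar equation with kernel $A_{22}-A_{12}^2/A_{11}$ and source $q_2-q_1A_{21}(0)/A_{11}(0)$.

For the first column take $\mathbf D=\mathbf e_*$ or $(1,1)$. Then $|z|^2$ is monotone and bounded, and $z_1$ is nonnegative, so $z_1$ converges. Far from $0$ and $\pm B_1$, property (i) shows that $\xi_1$ tends to $q_1/A_{11}(0)$ inside $I_1$. Hence $Q(q,q)/2B_1\to q_1^2/A_{11}(0)$, and by (14) this is also the limit of $z_1^2$.

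At $B_1=0$ the equation for $\xi_2$ is already scalar. Put $p=\xi_{*1}(0)$ there. Ordering the rows as $\uparrow,\downarrow$, and evaluating each $\zeta$ at $B_2$, we obtain
$$Z|_{B_1=0}=\begin{pmatrix}1-p&-\zeta_+\\p&\zeta_+\end{pmatrix},\qquad Z|_{B_1=\infty}=\begin{pmatrix}\lambda^{-1/2}&0\\0&\zeta_0\end{pmatrix}\qquad(s<0),\tag{25}$$
$$Z|_{B_1=0}=\begin{pmatrix}p&\zeta_0\\1&0\end{pmatrix},\qquad Z|_{B_1=\infty}=\begin{pmatrix}(2\lambda)^{-1/2}&\zeta_-/2\\(2\lambda)^{-1/2}&-\zeta_-/2\end{pmatrix}\qquad(s>0).\tag{26}$$

If we then let $B_2\to\infty$ in the matrices at $B_1=\infty$, we find $ZZ^T\to\lambda^{-1}\mathbb 1$ in both cases. This describes two independent $1/r^2$ gases with their known exponents [14], as expected at high density.

## IV. Critical Exponents for the Unbound Case

By (21) and (25), the boundary values are as follows.

| | $B_1=0$ | $B_1=\infty$ |
|---|---|---|
| $\theta$ | $2$ | $2/\lambda+2\zeta_0^2$ |
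| $\eta_P$ | $2+(1-2p)^2/2\zeta_+^2$ | $(\lambda+\zeta_0^{-2})/2$ |
| $\eta_\psi$ | $1/2+(1-p)^2/2\zeta_+^2$ | $1/2\zeta_0^2$ |

Here $p=u_1(0)$, with $u$ as in (10), so $0<p<1/2$. We also need
$$\zeta_+\ge1-p.\tag{27}$$
For $a\ge1/2$ this follows from $\zeta_+\ge1$.

For $a<1/2$, equation (8) reads $u_2=1/2\ell+W\bar\chi_2u_2$. Consider nonnegative even functions that do not decrease with $|k|$. This class is preserved by $\bar\chi_2$ and by convolution with a bell-shaped kernel, so it contains $u_2$ and $r\bar\chi_2u_2$. By (10), $u_1$ then has its maximum $p$ at $k=0$. Finally,
$$1-u_2=-K_{22}\chi_2u_2=\frac{\sinh(1-2a)t}{\sinh\ell t}\,u_1,$$
and this kernel is positive with weight below 1. Evaluating at $k=B_2$ proves (27).

Monotonicity, together with (27) and $\zeta_0^2<1/\lambda$, now yields
$$2<\theta<\frac4\lambda,\qquad\lambda<\eta_P<\frac52,\qquad\frac\lambda2<\eta_\psi<1.\tag{28}$$
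The values $2$, $5/2$ and $1$ are approached as $B_1,B_2\to0$, where $p\to0$ and $\zeta_+\to1$. The other three are approached as $B_1\to\infty$ and then $B_2\to\infty$. The exponents are continuous on the connected wedge of densities, so they take every value in between.

## V. Critical Exponents for the Bound Case

Here $0\le p\le1$ by (9). By (i), $p\to1$ as $B_2\to0$, and $p\to0$ as $B_2\to\infty$.

We add two exponents to our list. The first, $\eta_W=\eta(0,(1,0))$, belongs to the density wave of wave number $2\pi d_\uparrow$. The second, $\eta_F=\eta((1,1),(\frac12,-\frac12))$, belongs to the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) term of the fermionic pair correlator, of wave number $\pi(d_\uparrow-d_\downarrow)$. Equation (26) gives the following values.

| | $B_1=0$ | $B_1=\infty$ |
|---|---|---|
| $\theta$ | $2(1+p)^2+2\zeta_0^2$ | $4/\lambda$ |
| $\eta_P$ | $1/2+(1-p)^2/2\zeta_0^2$ | $\lambda$ |
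| $\eta_\psi$ | $1/2\zeta_0^2$ | $\lambda/4+1/2\zeta_-^2$ |
| $\eta_W$ | $2p^2+2\zeta_0^2$ | $1/\lambda+\zeta_-^2/2$ |
| $\eta_F$ | $\eta_P+[(1-p)^2+\zeta_0^2]/2$ | $\lambda+\zeta_-^2/2$ |

The first four are monotone by section III B. Using (24), we find
$$\frac4\lambda<\theta<10,\qquad\frac12<\eta_P<\lambda,\qquad\frac12<\eta_\psi<\frac\lambda4+\max\Big\{\frac12,\frac\lambda4\Big\},\tag{29}$$
$$\frac1\lambda+\min\Big\{\frac12,\frac1\lambda\Big\}<\eta_W<4.\tag{30}$$
Each endpoint is approached either as $B_1,B_2\to0$, or as $B_1\to\infty$ with $B_2$ small or large. So these intervals are again the exact ranges.

The FFLO exponent needs a separate argument. Write $\eta_F=\frac12|w|^2+\frac12|z|^2$, with $w=Z^{-1}(1,1)$ and $z=Z^T(1,-1)$. Since $c/\ell=1$ in the bound case, (9) gives $-1<z_1<0<z_2$. Both components of $w$ are positive, and $w_1=1$ at $B_1=0$. By (13) and (22), $w_1$ increases, so $w_1>1>|z_1|$. Then (23) gives
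$$\dot\eta_F=-2T(w_1^2-z_1^2)-2U(w_1w_2-z_1z_2)>0.\tag{31}$$
Thus $\eta_F<\lambda+\max\{1/2,1/\lambda\}$, and this bound is also sharp.

We can now compare pairing with the density wave. As $B_1,B_2\to0$ we have $\eta_F\to1$, while every density exponent has a limit of at least 2. So pairing dominates at low density.

At fixed $B_2$, the difference $\eta_F-\eta_W$ increases strictly with $B_1$ and tends to $\lambda-1/\lambda>0$. It therefore changes sign at most once. At $B_1=0$ it tends, as $B_2\to\infty$, to
$$1+\frac{\lambda+\lambda^{-1}}2-\frac2\lambda>0.$$
Hence it is positive for all $B_1$ once $B_2$ exceeds some $B^*$. On the compact interval $0\le B_2\le B^*$, continuity and monotonicity give a single value of $B_1$ beyond which it is positive. The densities are bounded when $B_1$ and $B_2$ are, so we conclude:

*For every $s>0$ there is a total density above which, at every partial polarization, the density wave at $2\pi d_\uparrow$ decays more slowly than the FFLO term.*

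## VI. The Zero Sector

For $s<0$ the zero sector is $B_2=\infty$. Eliminating the spin waves leaves the kernel $g/(1+y^2)$, so the dressed charge $\xi_0$ of Ref. [4] is $\zeta_-(B_1)$. For $s>0$ the second sea is absent, and the dressing of the total charge gives $2\zeta_+(B_1)$, which is the $\xi_1$ of Ref. [4]. Thus
$$\theta=2\zeta_-^2\quad(s<0),\qquad\theta=8\zeta_+^2\quad(s>0).\tag{32}$$

By (14), the total density $d$ obeys $\partial d/\partial B_1=\theta/2\pi$, so it increases from $0$ to $\infty$ with $B_1$. Equation (24) then settles the behavior plotted in Ref. [4]. For $s<0$, $\theta$ increases strictly with density from $2$ to $4/(1+s)$. For $s>0$, it decreases strictly from $8$ to the same limit $4/(1+s)$.

For $s>0$, the conformal weights must be built from the charge conjugate to the number of *pairs*. That charge is $\zeta_+$, whereas Ref. [4] uses $\xi_1=2\zeta_+$. The correct equal-time forms of the pair field and pair density correlators are
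$$C_\Psi\sim|x|^{-4/\theta},\qquad C_p-\frac{d^2}4\sim\frac{A_1}{x^2}+A_2\frac{\cos(\pi dx+\varphi)}{|x|^{\theta/4}}.\tag{33}$$
Reference [4] has the exponents $1/\theta$ and $\theta$ instead.

The dilute limit provides an independent check. There the pairs are impenetrable bosons, whose field correlator decays as $|x|^{-1/2}$ [15]. This agrees with $4/\theta$ at $\theta=8$, and not with $1/\theta$. The exponent $4/\theta$ is also that of the bosonic singlet correlator for $s<0$. The two therefore match at $s=0$, where Ref. [4] noted a discrepancy.

Finally, for every $s\ne0$ there is exactly one density at which $\theta=4$. For $s>0$, pairing dominates below this density and the pair density wave dominates above it. For fermions with $s<0$, the conformal weights of Ref. [4] give the exponent $\theta/4+\lambda$ for the transverse spin wave and $4/\theta+\lambda$ for equal-spin pairs. These two exchange their order at the same condition $\theta=4$, with pairing decaying more slowly at high density.
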